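\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Exp}{\operatorname{Exp}}

\title{Polynomially many invariants suffice for equivariant models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
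The variety of an equivariant model on a tree with $n$ leaves has codimension exponential in $n$, so no short list of invariants defines it, even locally. We show that a short list does describe it up to any prescribed error $\eps$ in total variation, provided that the list is chosen by sampling from the distribution under study (Theorem \ref{main}). For every equivariant model, the invariants have bounded degree and their number is polynomial in $n/\eps$ on trivalent trees. On claw trees it is polynomial in $1/\eps$ and does not depend on $n$. No genericity or smoothness is assumed. The proof rests on a stability theorem: the distance from a tensor to the variety of a claw tree is bounded by a power of the average distance obtained after grouping the leaves at random into a fixed number of blocks (Theorem \ref{stable}). The same holds for the stochastic model. As a consequence, latent class models can be tested from a number of pattern probabilities that is independent of the number of variables.
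\end{abstract}

\section{Introduction}

Phylogenetic invariants are the polynomials that vanish on all distributions produced by a Markov process on a tree. They were introduced to decide whether a distribution fits a tree without estimating parameters. For equivariant models much is known about their degrees. The equations of any tree reduce to those of claw trees \cite{AR08,DK09}. Equations of bounded degree suffice for the general Markov model, by a theorem of Draisma and Kuttler \cite{DK14}, and for abelian symmetry groups, by a theorem of Draisma and Eggermont \cite{DE}.

The number of invariants is a different matter. Sturmfels and Sullivant \cite{SS} asked how many are needed. Casanellas, Fern\'andez-S\'anchez and Micha{\l}ek \cite{CFM} argued that applications require a small set. Under a hypothesis on claw trees, they constructed a complete intersection that describes the variety around general points of no evolution. Their list is as short as a defining list can be, but they point out that its length, the codimension, is still exponential in the number $n$ of leaves. The membership test of \cite{DE} is likewise polynomial only in the size $\kappa^n$ of the whole distribution, where $\kappa$ is the number of states.

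In this paper we show that the exponential disappears if we allow an error $\eps$ in total variation and let the distribution $p$ choose the invariants. We draw some patterns from $p$, cut each into a fixed number of pieces, and recombine the pieces in all possible ways. The probabilities of the recombined patterns form a small table, which satisfies equations of bounded degree whenever $p$ belongs to the variety. Our main result, Theorem \ref{main}, is the converse: if $p$ is $\eps$-far from the variety, then with high probability one of a few such tables violates these equations, and it does so robustly. This holds for every equivariant model and at all points of the variety. The number of invariants is $(n/\eps)^{O(1)}$ for trivalent trees and $(1/\eps)^{O(1)}$ for claw trees. For a general tree it depends only on $\eps$ and on the subtree of interior vertices.

As in \cite{DK14,DE}, the difficulty lies in vertices of high degree. Let $CV$ be the variety of a claw tree, and let $CV(\pi)$ be the larger variety obtained by treating each block of a partition $\pi$ as one leaf. Theorem \ref{stable} states that
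\[
\dist(p,CV)\le C\,\bigl(\EE_\pi \dist(p,CV(\pi))\bigr)^{\alpha},
\]
where $\pi$ is a random partition into $K$ blocks, distances are in the $\ell^1$ norm, and $K,C,\alpha$ depend only on the model. For the trivial group, $CV$ is the variety of tensors of border rank at most $\kappa$. The case in which the right side vanishes gives back the degree bounds of \cite{DK14,DE}, with no restriction on the group. The inequality also holds for the stochastic model, which for the trivial group consists of the mixtures of $\kappa$ product distributions.

Inequalities of this kind with constants independent of $n$ are known in rank one. They are the product test of Harrow and Montanaro \cite{HM} in the Euclidean norm (see also \cite{BJW}) and the direct sum test of Dinur and Golubev \cite{DG} in the Hamming distance. The first is an input to our proof. To reach higher rank we work over Robinson's asymptotic field \cite{LR}, where approximate identities become exact. We show that $p$ comes from a rank one tensor with coefficients in a finite algebra, and that such a tensor can be deformed together with the algebra. We borrow commuting slices from \cite{Str,AR03}, general contractions from \cite{DK14}, the link between border rank and smoothing of algebras from \cite{BL}, and exponentials of additive vectors from the theory of continuous tensor products \cite{AW}. The passage from a tensor to a sampled table is in the spirit of \cite{GGR}. Access to a distribution through samples and probabilities is the dual access model of \cite{CR}.

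Two limitations should be kept in mind. The proof of Theorem \ref{stable} does not give values for $K,C,\alpha$; for trivalent trees the exponents are explicit, but large. Also, our test needs the probabilities of the recombined patterns up to a small relative error. So it bounds the number of invariants and of entries of $p$ that are read, and not the length of an alignment.

The paper is organized as follows. Section 2 collects the background on product tensors and on the asymptotic field. In section 3 we recall equivariant models and reduce distances to the case of claw trees. Section 4 proves the stability theorem and section 5 the main result. Section 6 describes the invariants for the usual models of DNA evolution.

\section{Background on tensors and asymptotic fields}

Let $G$ be a finite group and let $\Omega_1,\dots,\Omega_n$ be finite $G$-sets. We call the indices \emph{leaves}. For $S\subset[n]$ put $\Omega_S=\prod_{i\in S}\Omega_i$ and $E_S=\CC^{\Omega_S}$, with the $\ell^1$ norm. For probability distributions this gives twice the total variation distance. We have $\|u\ot v\|=\|u\|\|v\|$, and tensoring a linear map with an identity does not increase its norm. The \emph{rank across} $S$ of a tensor is its rank in $E_S\ot E_{S^c}$.

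By Auerbach's lemma, a subspace of dimension $r$ is the image of a projection $\sum_{a\le r}u_af_a$, where the vectors $u_a$ and the functionals $f_a$ have norm one. Averaging shows that a $G$-stable subspace of dimension $r$ has an equivariant projection of norm at most $r$.

\begin{thm}[{\cite[Theorem 1 and Lemma 2]{HM}}]\label{HM}
Let $\psi$ be a unit vector in a tensor product of $n$ finite-dimensional Hilbert spaces, and let $s_j(S)$ be its singular values across $S$. Let $1-\eps$ be the maximum of $|\langle\psi,\phi\rangle|^2$ over unit product vectors $\phi$. Then $2^{-n}\sum_S\sum_j s_j(S)^4\le 1-11\eps/512$.
\end{thm}

A vector is \emph{semi-invariant} if the group acts on it by a character.

\begin{lem}\label{round}
Let $\Gamma\le G$ and let $u\in E_{[n]}$ have norm one. Suppose that for every $S$ the tensor $u$ is within $\eta$ of a tensor of rank at most one across $S$, and that for every $\gamma\in\Gamma$ the tensor $\gamma u$ is within $\eta$ of a multiple of $u$. Then $u$ is within $c\sqrt\eta$ of a product $\bigotimes_iu_i$ of $\Gamma$-semi-invariant vectors, where $c$ is an absolute constant.
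\end{lem}

\begin{proof}
We may assume that $\eta$ is small. The entrywise Mazur map $\psi\mapsto\psi|\psi|$ is an equivariant bijection that respects tensor products. For $a,b\in\CC$ we have
\[
\tfrac12|a-b|^2\le\bigl|a|a|-b|b|\bigr|\le(|a|+|b|)\,|a-b|.
\]
Write $u=\psi|\psi|$. Then $\|\psi\|_2=1$ and $s_1(S)^2\ge1-2\eta$ for all $S$. Theorem \ref{HM} gives unit vectors $\phi_i$ with $\|\psi-\bigotimes\phi_i\|_2=O(\sqrt\eta)$. It follows that $\prod_i|\langle\gamma\phi_i,\phi_i\rangle|^2\ge1-O(\eta)$ for all $\gamma\in\Gamma$.

Let $R_i$ be the average of the orthogonal projections onto the vectors $\gamma\phi_i$, and write $\langle\phi_i,R_i\phi_i\rangle=1-\eta_i$. Then $\sum\eta_i=O(\eta)$. The operator $R_i$ has trace one and commutes with $\Gamma$. Its largest eigenvalue exceeds $1/2$, so the corresponding unit eigenvector $\phi_i'$ is semi-invariant, and $|\langle\phi_i,\phi_i'\rangle|^2\ge1-2\eta_i$. After adjusting a phase, $\|\psi-\bigotimes\phi_i'\|_2=O(\sqrt\eta)$. The claim follows by applying the Mazur map and the Cauchy--Schwarz inequality.
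\end{proof}

\paragraph{The asymptotic field.}
Fix a nonprincipal ultrafilter on the positive integers and a sequence $\rho_\nu\to0$ of positive numbers. A sequence $(u_\nu)$ in normed spaces is \emph{moderate} if, for some $j$, we have $\|u_\nu\|\le\rho_\nu^{-j}$ for almost all $\nu$. It is \emph{negligible} if, for every $j$, we have $\|u_\nu\|\le\rho_\nu^{j}$ for almost all $\nu$. The moderate scalars form a valuation ring in the ultrapower of $\CC$, whose maximal ideal consists of the negligible ones. Its residue field $\KK\supset\CC$ is therefore algebraically closed.

In this setting $n$ and the $\Omega_i$ depend on $\nu$. A leaf, a set of leaves or a partition means a sequence of such objects, and ``finitely many'' means a number independent of $\nu$. We write $\bE_S$ for the $\KK$-vector space of moderate sequences in $E_S$ modulo negligible ones. A \emph{functional} on $S$ is a moderate sequence of linear forms on $E_S$. We use two facts repeatedly.

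\begin{itemize}
\item[(F1)] Every nonzero vector of $\bE_S$ is detected by a functional. Hence finitely many independent vectors have dual functionals, and $\bE_S\ot_\KK\bE_{S'}$ embeds in $\bE_{S\cup S'}$ for disjoint $S,S'$. If $p$ has finite rank across $S$, that is, $p\in\bE_S\ot\bE_{S^c}$, let $F_S$ be the smallest subspace with $p\in F_S\ot\bE_{S^c}$. If this holds for disjoint sets $S_1,\dots,S_m$, then applying projections onto the $F_{S_k}$ shows that $p\in F_{S_1}\ot\dots\ot F_{S_m}\ot\bE_{(\cup S_k)^c}$.
\item[(F2)] Let $w$ be a sequence of nonnegative functions on finite sets. If $w(S)$ is negligible for every sequence $S$, then so is $\max_Sw(S)$, as one sees by taking maximizers. Thus identities that hold for all sets hold uniformly and may be averaged.
\end{itemize}

A property of sets of leaves is \emph{closed} if it has the form ``$w(S)$ is negligible''. For instance, take a polynomial in the contractions of a fixed tensor with several functionals, homogeneous in each functional. Its identical vanishing is closed: let $w$ be its maximal modulus on functionals of norm one. Taking a minimum shows that it is also a closed property that such a condition holds for some partition of $S$ into $m$ parts.

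\begin{lem}\label{greedy}
Let $\mathcal P$ be a closed property or the negation of one. Suppose that among any $m$ disjoint nonempty subsets of $I$ at least one satisfies $\mathcal P$. Then $I$ is a disjoint union of finitely many leaves and finitely many sets satisfying $\mathcal P$.
\end{lem}

\begin{proof}
We may assume $|I|\ge m$. In the closed case, let $\tau$ be the maximum of $\min_kw(S_k)$ over all $m$-tuples of disjoint nonempty subsets. It is negligible. For each $\nu$, call a nonempty set bad if $w>\tau$. In the other case, the minimum $\tau$ of $\max_kw(S_k)$ is not negligible, and we call a nonempty set bad if $w<\tau$.

In both cases there are no $m$ disjoint bad sets. Choose a maximal disjoint family of minimal bad sets and remove one leaf from each member. What remains of each member is not bad, and neither is the complement of their union.
\end{proof}

\section{Equivariant models and distances to phylogenetic varieties}

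From now on $G$ is a permutation group of a set $\Sigma$ of $\kappa$ states, and $W=\CC^\Sigma$. Let $T$ be a tree with $n$ leaves, rooted at an interior vertex. Interior vertices carry the set $\Sigma$ and leaf $i$ carries $\Omega_i$. In phylogenetics $\Omega_i=\Sigma$, but we need to be able to merge leaves.

\begin{defn}[cf.\ \cite{DK09,CFM}]
Assign an invariant vector to the root and an equivariant matrix to each edge. Multiplying their entries and summing over the states at the interior vertices gives a tensor in $E_{[n]}$. The closure of the set of these tensors is $CV_G(T)$. Its intersection with the hyperplane of tensors whose entries sum to one is $V_G(T)$. An \emph{invariant} of $T$ is a polynomial vanishing on $CV_G(T)$.
\end{defn}

An \emph{equivariant decomposition} is a sum $\sum_{x\in\Sigma}\tau_x$ in which $g\tau_x=\tau_{gx}$ and each $\tau_x$ is a product of vectors fixed by the stabilizer $G_x$. The variety $CV$ of the claw tree is the closure of the set of these sums. The \emph{stochastic model} $M\subset CV$ consists of the probability distributions that have an equivariant decomposition with nonnegative factors.

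A \emph{$K$-colouring} is a map $\pi$ from the leaves to $\mathbb Z/K$. Treating each colour class $S$ as one leaf carrying $\Omega_S$, we obtain sets $CV(\pi)\supset CV$ and $M(\pi)\supset M$. Empty classes are allowed. The branches at an interior vertex $u$ define a colouring $\pi_u$, and $CV_G(T)\subset CV(\pi_u)$.

The next statement is a metric form of the reduction to claw trees of \cite{AR08,DK09}. A similar recursion is used for tensor trains in \cite{Sav}.

\begin{prop}\label{glue}
Suppose that $T$ has $v$ interior vertices, each adjacent to at most $\Delta$ interior vertices. Then for every tensor $p$,
\[
\dist(p,CV_G(T))\le v^{\Delta\log_2(2\kappa+2)}\max_u\dist(p,CV(\pi_u)).
\]
\end{prop}

\begin{proof}
We use induction on $v$, the case $v=1$ being trivial. Choose $u$ so that each branch at $u$ has at most $v/2$ interior vertices. Let $S_1,\dots,S_d$, with $d\le\Delta$, be the leaf sets of the branches that contain interior vertices. Let $T_k$ be the $k$-th branch with one new leaf carrying $\Omega_{S_k^c}$.

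Let $\delta$ exceed the distances from $p$ to $CV(\pi_u)$ and to all $CV_G(T_k)$. Choose $p_0,p_1,\dots,p_d$ within $\delta$ of $p$ in the images of the respective parametrizations. For $k\ge1$, the parameters of $p_k$ on the branch give an equivariant map $a_k:W\to E_{S_k}$ with $p_k\in a_k(W)\ot E_{S_k^c}$. Let $P_k$ be an equivariant projection onto $a_k(W)$ of norm at most $\kappa$. Then $\|p-P_kp\|\le(1+\kappa)\delta$.

Each $P_k$ factors equivariantly through $a_k$, so $q=P_1\cdots P_d\,p_0$ lies in $CV_G(T)$. Telescoping gives
\[
\|p-q\|\le\kappa^d\delta+\sum_{k=1}^d\kappa^{k-1}(1+\kappa)\delta\le(2\kappa+2)^\Delta\delta .
\]
The induction hypothesis for the trees $T_k$ completes the proof.
\end{proof}

\section{Stability for claw trees}

\begin{thm}\label{stable}
There are $K$, $C$ and $\alpha>0$, depending only on $G$ and $\Sigma$, with the following property. For all $n$, all $\Omega_1,\dots,\Omega_n$ and every $G$-invariant $p\in E_{[n]}$ with $\|p\|\le1$,
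\[
\dist(p,CV)\le C\bigl(\EE_\pi\dist(p,CV(\pi))\bigr)^\alpha,\qquad
\dist(p,M)\le C\bigl(\EE_\pi\dist(p,M(\pi))\bigr)^\alpha,
\]
where $\pi$ is a uniformly random $K$-colouring.
\end{thm}

The proof occupies the rest of this section. Let $Z$ stand for $CV$ or $M$, and suppose that the inequality for $Z$ fails for every choice of constants. Take counterexamples $p_\nu$ for $K=\nu!$, $C=\nu$, $\alpha=1/\nu$, and form the asymptotic field with $\rho_\nu=\dist(p_\nu,Z)/\nu$. The average distance is then less than $\rho_\nu^\nu$. Merging colours enlarges $Z(\pi)$, so for every fixed $K$ the average of $\dist(p,Z(\pi))$ over $K$-colourings is negligible. The class $p\in\bE_{[n]}$ is nonzero. We shall reach a contradiction by showing that $\dist(p,Z)$ is negligible.

Call a colouring \emph{admissible} if $\dist(p,Z(\pi))$ is negligible.

\begin{lem}\label{shift}
Fix $K$ and a partition of the leaves into finitely many cells. There is a $K$-colouring that remains admissible when an arbitrary constant is added to it on each cell.
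\end{lem}

\begin{proof}
There are finitely many such shifts, and each preserves the uniform distribution. So the sum of the distances over all shifts has negligible average.
\end{proof}

\subsection{The algebra attached to $p$}

The first lemma is an approximate form of a rank inequality of \cite{CHLW}.

\begin{lem}\label{allcuts}
The tensor $p$ has rank at most $\kappa^4$ across every set $R$.
\end{lem}

\begin{proof}
Apply Lemma \ref{shift} with two colours and cells $R,R^c$. With Auerbach's lemma this gives sets $S,S'$ across which $p$ has rank at most $\kappa$, and such that $R=(S\cap S')\cup(S^c\cap S'^c)$. By (F1) and symmetry, it suffices to bound the rank across $S\cap S'$ by $\kappa^2$.

Write $p=\sum_{a\le r}v_a\ot u_a$ with $r\le\kappa$, $v_a\in\bE_S$ and independent $u_a\in\bE_{S^c}$. Write also $p=\sum_{b\le\kappa}w_b$, where each $w_b$ has rank at most one across $S'$. Fix representatives of this form. For $\omega\in\Omega_{S^c}$ put
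\[
N(\omega)=\sum_a|u_a(\omega)|+\sum_b\|w_b(\cdot,\omega)\|,\qquad
e(\omega)=\Bigl\|\sum_au_a(\omega)v_a-\sum_bw_b(\cdot,\omega)\Bigr\| .
\]
Then $\sum N(\omega)$ is moderate and $\eta=\sum e(\omega)$ is negligible. Call $\omega$ good if $N(\omega)>0$ and $e(\omega)\le\sqrt\eta\,N(\omega)$. The other patterns contribute at most $\sqrt\eta$ to $\sum N(\omega)$.

The vectors $(u_a(\omega)/N(\omega))_a$, for good sequences $\omega$, span $\KK^r$. Indeed, if $(c_a)$ annihilates them all, then $\sum c_au_a$ is negligible by (F2). For good $\omega$, the tensor $\sum_au_a(\omega)v_a/N(\omega)$ has rank at most $\kappa$ across $S\cap S'$. So the span of the $v_a$ is generated by $r$ tensors with this property, and the bound follows.
\end{proof}

\begin{defn}
Let $\cA$ be a finite-dimensional commutative $\KK$-algebra and $X\in\cA\ot\bE_D$. The \emph{coefficients} of $X$ are the elements $f(X)\in\cA$, for functionals $f$ on $D$. We call $X$ \emph{split} if some coefficient is a unit and, for every $S\subset D$, we can write $X=YY'$ with $Y\in\cA\ot\bE_S$ and $Y'\in\cA\ot\bE_{D\setminus S}$.
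\end{defn}

The factors $Y,Y'$ are nonzero modulo every maximal ideal, so they have unit coefficients. If $f(Y')$ is a unit, then $Y=f(X)f(Y')^{-1}$. Hence $Y$ is split and unique up to a unit. We denote it by $X_S$, and its space of coefficients by $\cC(S)$. For disjoint $S,S'$ we have $X_{S\cup S'}=X_SX_{S'}$ and $\cC(S\cup S')=\cC(S)\cC(S')$, up to units.

Let $\cA(S)$ be the subalgebra generated by the ratios $X(f,e')X(e,e')^{-1}$, where $f,e$ are functionals on $S$ and $e'$ is a functional on $D\setminus S$. If $X_S$ is normalized to have $1$ as a coefficient, then $\cA(S)$ is generated by $\cC(S)$, and $X_S$ is split over $\cA(S)$. The algebra $\cA(S\cup S')$ is generated by $\cA(S)$ and $\cA(S')$. Clearing denominators shows that it is a closed property for $\cA(S)$ to lie in a given subalgebra.

\begin{prop}\label{algebra}
There are a finite set of leaves $H$ with complement $D$, a split tensor $X\in\cA\ot\bE_D$ and a linear map $\Theta:\cA\to\bE_H$ such that $p=\Theta(X)$.
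\end{prop}

\begin{proof}
Let $r$ be the largest rank of $p$ across a set, attained at $A$. Put $B=A^c$ and $m=r^2+2$. Call $I$ \emph{removable} if, for every partition of $I$ into $m$ possibly empty parts, there are functionals on the parts whose contraction with $p$ has rank $r$ across $A\setminus I$. This is the negation of a closed property.

\emph{Among $2r-1$ disjoint sets, one is removable.} Otherwise, choose for each set a partition showing that it is not. Let $P_1,\dots,P_s$ be the intersections of all the parts with $A$. For $J\subset[s]$, contract the spaces $F_{P_j}$, $j\notin J$, with general functionals, and let $d_J$ be the dimension of the kernel of this contraction on $F_A$. Then $d_\emptyset\le r-1$. If $d_{J\cup\{j\}}=d_J$ for all $j\notin J$, the kernel depends on none of the functionals. It is then killed by every choice of them, so it is zero. Adding one index at a time, we find $J$ with $|J|\le r-1$ and $d_J=0$. The same holds for $B$. One of our $2r-1$ sets involves none of these $2r-2$ indices. A general contraction of its parts is injective on both $F_A$ and $F_B$, and so preserves the rank. This is a contradiction.

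By Lemma \ref{greedy}, $[n]$ is a disjoint union of finitely many leaves and finitely many removable sets. Let $I$ be one of the latter. By maximality of $r$, the spaces $F_{A\setminus I}$ and $F_{B\setminus I}$ have dimension exactly $r$. So we may view $p$ as an $r\times r$ matrix with entries in $\bE_I$. For $S\subset I$, the rank across $(A\setminus I)\cup S$ is at most $r$. Hence $p=YY'$ for $r\times r$ matrices $Y$ over $\bE_S$ and $Y'$ over $\bE_{I\setminus S}$. Let $\cA_S$ be the matrix algebra generated by the ratios $p(f,e')p(e,e')^{-1}=Y(f)Y(e)^{-1}$.

Given a partition $I_1,\dots,I_m$ of $I$, choose functionals $e_k$ such that $p_0=p(e_1,\dots,e_m)$ is invertible. Put
\[
Y_k=p(e_1,\dots,e_{k-1},\,\cdot\,,e_{k+1},\dots,e_m)\,p_0^{-1}.
\]
Its coefficients generate $\cA_{I_k}$. The factorization for $S=I_k$ gives $p=Y_k\,e_k(p)$. Iterating, we get $p=Y_1\cdots Y_m\,p_0$, with the $Y_k$ in any order. Therefore the algebras $\cA_{I_k}$ commute with each other.

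At most $r^2$ of them are noncommutative. Indeed, if $a_k,b_k\in\cA_{I_k}$ do not commute, then taking commutators with the $b_k$ shows that the $a_k$ are linearly independent. Commutativity of $\cA_S$ is a closed property. By Lemma \ref{greedy}, $I$ is a disjoint union of finitely many leaves and finitely many sets $S$ with $\cA_S$ commutative.

For such a set, the partition $(S,I\setminus S)$ gives a matrix $Y_S\in\cA_S\ot\bE_S$. It has the identity as a coefficient, and $F_S$ lies in the span of its entries. If $S$ is the disjoint union of $S_1$ and $S_2$, the partition $(S_1,S_2,I\setminus S)$ gives $Y_S=Y_1Y_2\cdot Y_S(e_1,e_2)$, with all coefficients in $\cA_S$. So $Y_S$ is split.

Let $H$ consist of all the leaves set aside, and take $\cA=\bigotimes\cA_S$ and $X=\bigotimes Y_S$ over all these sets $S$. The map $\Theta$ exists because $p\in\bE_H\ot\bigotimes F_S$.
\end{proof}

We can move a finite set $H'\subset D$ to $H$, replacing $X$ by $X_{D\setminus H'}$ and $\Theta$ by $b\mapsto\Theta(bX_{H'})$. We can also multiply $X$ by a unit and adjust $\Theta$.

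\begin{prop}\label{diffuse}
We can write $p=\Theta(X)$ as above over an algebra $\cB$ with an action of $G$, so that:
\begin{itemize}
\item[(i)] $gX\in\cB^\times X$ for all $g\in G$, where $G$ acts on both $\cB$ and $\bE_D$;
\item[(ii)] for every $m$ there are $m$ disjoint sets $S\subset D$ with $\cB(S)=\cB$;
\item[(iii)] $\ker\Theta$ contains no nonzero ideal.
\end{itemize}
These properties are preserved by the two operations just described.
\end{prop}

\begin{proof}
Replace $\cA$ by a product of copies of $\cA$ indexed by $G$, and $X$ by $(gX)_{g\in G}$. Then $G$ acts on $\cA$ and fixes $X$. By uniqueness of factors, $gX_S\in\cA^\times X_S$, so every $\cA(S)$ is $G$-stable. Choose a finite set $H'$ such that $\cB=\cA(D\setminus H')$ has minimal dimension. Move $H'$ to $H$ and normalize $X$ to have $1$ as a coefficient. Then $X$ is split over $\cB$ and (i) holds.

For every proper subalgebra $\cB'$ there are arbitrarily many disjoint sets $S$ with $\cB(S)\not\subset\cB'$; otherwise Lemma \ref{greedy} would contradict minimality. Choose disjoint sets $D_1,\dots,D_m$ that maximize $\sum\dim\cB(D_j)$, and suppose that $\cB'=\cB(D_1)$ is proper. Take more than $m\dim\cB$ disjoint sets $S$ as above. They cut each $D_j$ into pieces, at most $\dim\cB$ of which generate $\cB(D_j)$. Discard the other pieces. Now one of the sets $S$ is disjoint from all the $D_j$, and adding it to $D_1$ increases the sum. This proves (ii).

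We record the following observation.
\begin{itemize}
\item[$(*)$] Let $\cC\subsetneq\cB$ be a subspace containing a unit, and let a set $S$ with $\cB(S)=\cB$ be partitioned into finitely many pieces $S_k$. Then $\dim\cC\,\cC(S_k)>\dim\cC$ for some $k$.
\end{itemize}
Otherwise $\cC$ would be stable under every $\cB(S_k)$, and so would be an ideal. By (ii) and $(*)$ we have $\cC(D)=\cB$. Write $gX=u_gX$. The invariance of $p$ then gives $\Theta(b)=g\,\Theta(g^{-1}(u_gb))$ for all $b\in\cB$. Hence the largest ideal in $\ker\Theta$ is $G$-stable, and dividing by it gives (iii).

When $H'$ is moved to $H$, property (i) persists by uniqueness of factors and (ii) by discarding the sets that meet $H'$. Property (iii) persists because $X_{H'}$ has a unit coefficient. Multiplication by a unit clearly changes none of them.
\end{proof}

\subsection{Split tensors are exponentials}

Write $\cB=\prod_c\cB_c$ as a product of local algebras, with identities $1_c$, maximal ideals $\mm_c$ and residue maps $\chi_c$. Let $X_c$ be the components of $X$. The group $G$ permutes the indices $c$ and the lines spanned by the tensors $\chi_c(X)$. Apply Lemma \ref{round} and (F2) to one index in each orbit, and translate. This shows that $\chi_c(X)$ is proportional to a product
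\[
\mu_c=\bigotimes_{i\in D}\mu_{c,i},\qquad\|\mu_{c,i}\|=1,\qquad g\mu_{c,i}\in\CC\mu_{gc,i}.
\]
The stabilizer $G_c$ acts on $\mu_{c,i}$ by a character. The tuple of these characters is the \emph{type} of the leaf $i$. It lies in the finite abelian group $\Xi=\prod_c\operatorname{Hom}(G_c,\CC^\times)$. The type of a set is the product of the types of its leaves. We move to $H$ all leaves whose type occurs only finitely often, and let $\Xi_0$ be the subgroup generated by the remaining types.

Let $e_{c,i}$ be the functional with entries $\overline{\mu_{c,i}}/|\mu_{c,i}|$ on the support of $\mu_{c,i}$ and $0$ elsewhere. It has norm one and takes the value $1$ on $\mu_{c,i}$. When $c$ is fixed, we write $w_S$ for the contraction of a tensor $w$ with the $e_{c,i}$, $i\in D\setminus S$. Multiply $X$ by a unit so that $(X_c)_\emptyset=1_c$ for all $c$. Then $\chi_c(X)=\mu_c$. From now on $X_S$ denotes $((X_c)_S)_c$, so that $X=\prod_kX_{S_k}$ for every finite partition of $D$.

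Fix $c$ and write $\mu=\mu_c$. Call $z\in\bE_D$ \emph{additive} if $z=z_S\ot\mu_{D\setminus S}+\mu_S\ot z_{D\setminus S}$ for all $S$. Let $\mathcal Z_c$ be the space of additive vectors. For $z^1,\dots,z^l\in\mathcal Z_c$ and $d\ge\max(l,1)$, put
\[
[z^1,\dots,z^l]=d^{\,l}\,\EE\bigl(z^1_{S_1}\ot\dots\ot z^l_{S_l}\ot\mu_{S_{l+1}}\ot\dots\ot\mu_{S_d}\bigr),
\]
where $S_1,\dots,S_d$ are the classes of a uniformly random $d$-colouring of $D$. Its norm is at most $d^l\prod\|z^j\|$, so it is a well defined symmetric multilinear expression. By additivity and (F2), it does not change when each colour is divided into $m$ colours. Hence it does not depend on $d$. In particular $[\;]=\mu$ and $[z]=z$.

For $z\in\mm_c\ot\mathcal Z_c$ or $z\in t\KK[[t]]\ot\mathcal Z_c$, define
\[
\Exp z=\sum_{l\ge0}\frac1{l!}\,[\underbrace{z,\dots,z}_{l}].
\]

\begin{lem}\label{exp}
We have $\Exp z=(\Exp z)_S\,(\Exp z)_{D\setminus S}$ for all $S$. There is a unique $z_c\in\mm_c\ot\mathcal Z_c$ with $X_c=\Exp z_c$. If $g\mu_c=\zeta\mu_{gc}$, then $gz_c=\zeta z_{gc}$.
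\end{lem}

\begin{proof}
Expand each $z^j_{S_j}$ by additivity along $S_j\cap S$ and $S_j\setminus S$. The colourings of $S$ and of $D\setminus S$ are independent, so
\[
[z^1,\dots,z^l]=\sum_{J\subset[l]}\bigl[(z^j)_{j\in J}\bigr]_S\ot\bigl[(z^j)_{j\notin J}\bigr]_{D\setminus S}.
\]
This gives the first claim.

If $z'\in\mm_c^j\ot\mathcal Z_c$, then $\Exp(z+z')\equiv\Exp z+z'$ modulo $\mm_c^{j+1}$. This gives uniqueness. For existence, start from $X_c\equiv\Exp0$ modulo $\mm_c$, and suppose that $X_c\equiv\Exp z$ modulo $\mm_c^j$. Both sides satisfy $w=w_Sw_{D\setminus S}$ for all $S$, so their difference is additive modulo $\mm_c^{j+1}$. Adding a lift of it to $z$ improves the congruence by one order.

Finally, our normalization and (i) give $gX_c=\zeta X_{gc}$, while the definition gives $g\Exp z=\zeta\Exp(\zeta^{-1}gz)$. The last claim follows by uniqueness.
\end{proof}

\subsection{Smoothing the algebra}

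Put $L=|\Xi|(\kappa^2+1)$.

\begin{lem}\label{colouring}
There is an admissible colouring with $L$ classes $S_1,\dots,S_L\subset D$ such that $\cC(S_k)=\cB$ for all $k$, and every element of $\Xi_0$ is the type of more than $\kappa^2$ of them. Each of the other classes contains at most one leaf of $H$.
\end{lem}

\begin{proof}
Apply Lemma \ref{shift} with $L+|H|+1$ colours and the following cells: each leaf of $H$; $L|\Xi|$ single leaves of each type occurring in $D$; $L\dim\cB$ sets as in Proposition \ref{diffuse}(ii) that avoid these leaves; and the rest. Give the leaves of $H$ distinct colours other than $1,\dots,L$.

To each colour $k\le L$ allot $\dim\cB$ of the sets. By $(*)$ we can shift them one after another so that each enlarges the coefficient space of the pieces of colour $k$ collected so far, until this space is $\cB$. Adding leaves to a class preserves this equality. So we can use the single leaves to give each $S_k$ any prescribed type in $\Xi_0$. The unused ones receive the last colour.
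\end{proof}

Fix this colouring. Put $D_0=D\setminus\bigcup S_k$ and $\Theta_0(b)=\Theta(bX_{D_0})$. The kernel of $\Theta_0$ contains no nonzero ideal, and $L\ge2$. Hence $\lambda\mapsto\lambda(X_{S_k})$ identifies $\cB^*$ with $F_{S_k}$, and $p$ becomes the multilinear map
\begin{equation}\label{mult}
(b_1,\dots,b_L)\longmapsto\Theta_0(b_1\cdots b_L).
\end{equation}
By (i), the action of $g\in G$ on $F_{S_k}^*=\cB$ has the form $g*b=u\cdot g(b)$, for a unit $u$ depending on $g$ and $k$. Let $\cO=\KK[[t]]$. Below, $\equiv$ means that the difference involves only positive powers of $t$.

\begin{prop}\label{smooth}
There are disjoint sets $\Sigma_c\subset\Sigma$ with $g\Sigma_c=\Sigma_{gc}$ and, for $x\in\Sigma_c$, linear maps $s_x:\mm_c\to t\cO$ and tensors $h_x\in\bE_H((t))$, such that:
\begin{itemize}
\item[(a)] $s_{gx}(gb)=s_x(b)$, and $gh_x\in\KK((t))^\times h_{gx}$;
\item[(b)] $h_x$ is a product of $G_x$-invariant vectors, and all $\mu_{c,i}$, $i\in D$, are $G_x$-invariant;
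\item[(c)] for all $l\ge0$ and $b_1,\dots,b_l\in\mm_c$,
\[
\sum_{x\in\Sigma_c}s_x(b_1)\cdots s_x(b_l)\,h_x\equiv\Theta(1_cb_1\cdots b_l).
\]
\end{itemize}
\end{prop}

\begin{proof}
For each colour class $S$, the $G$-module $F_S$ is the scalar extension of a fixed complex representation. An equivariant projection onto $F_S$ is given by a moderate sequence of equivariant maps to that representation. By admissibility, $p\in\bigotimes F_S$ therefore satisfies the equations of the claw variety for these representations. The field $\KK$ is algebraically closed, and a point in the closure of the image of a morphism is a limit along a curve. So there is an equivariant decomposition over $\KK((t))$ with
\[
p\equiv\sum_xh_x\ot y_{x,1}\ot\dots\ot y_{x,L},
\]
where $h_x$ is a product over the other classes. Let $\Sigma'$ index the nonzero terms, and put $r=|\Sigma'|$. Rescale by powers of $t$ so that each $y_{x,k}:\cB\to\cO$ is nonzero modulo $t$. We obtain maps $y_k:\cB\to\cO^{\Sigma'}$ with $gy_k(b)=y_k(g*b)$.

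For general units $u_k\in\cB$ with $\prod u_k=1$, all the $y_k(u_k)$ are units. Put $\tilde y_k(b)=y_k(u_kb)/y_k(u_k)$, multiply $h_x$ by $\prod_ky_{x,k}(u_k)$, and write $h(a)=\sum_xa_xh_x$. Then $\tilde y_k(1)=1$, and by \eqref{mult}
\begin{equation}\label{cong}
h\bigl(\tilde y_1(b_1)\cdots\tilde y_L(b_L)\bigr)\equiv\Theta_0(b_1\cdots b_L).
\end{equation}

Let $N\subset\cO^{\Sigma'}$ be the $\cO$-span of the products in \eqref{cong}. For $r$ elements $a^x\in\cO^{\Sigma'}$ indexed by $x\in\Sigma'$, we have $\prod_x(a^x-a^x_x\cdot1)=0$. So $N$ is spanned by products with fewer than $r$ factors different from $1$. By Nakayama's lemma, at most $r$ of these suffice. Hence there is $J\subset[L]$ with $|J|\le r(r-1)$ such that $N$ is spanned by the products $\prod_{j\in J}\tilde y_j(b_j)$. It follows that $\tilde y_k(b)N\subset N$ for $k\notin J$. There are at least two such indices $k$.

Let $a\in N$. Expanding $a$ in products over $J$ and using \eqref{cong}, we find $\varphi(a)\in\cB$ such that
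\[
h(\tilde y_k(b)a)\equiv\Theta_0(b\,\varphi(a)),\qquad
h(\tilde y_k(b)\tilde y_{k'}(b')a)\equiv\Theta_0(bb'\varphi(a))
\]
for all $b,b'$ and all distinct $k,k'\notin J$. Since $\ker\Theta_0$ contains no nonzero ideal, the first congruence, for any one $k$, determines $\varphi(a)$. The second then gives $\varphi(\tilde y_{k'}(b')a)=b'\varphi(a)$.

Let $\Lambda\subset N$ be the $\cO$-algebra generated by the $\tilde y_k(\cB)$, $k\notin J$. We have shown that $\varphi:\Lambda\to\cB$ is a surjective homomorphism of $\KK$-algebras, with $\varphi(\tilde y_k(b))=b$ and $h(a)\equiv\Theta_0(\varphi(a))$.

For $g\in G$ and $k\notin J$, put $w=u_k^{-1}(g*u_k)$. Then $g\tilde y_k(b)=\tilde y_k(w\cdot gb)/\tilde y_k(w)$. The denominator is a unit of $\cO^{\Sigma'}$, hence of $\Lambda$, because the extension is integral. So $\Lambda$ is $G$-stable and $\varphi$ is equivariant.

The ring $\Lambda$ is finite over the complete ring $\cO$, so it is a product of local rings. Exactly one factor $\Lambda_c$ maps onto $\cB_c$. Its identity is the indicator function of a set $\Sigma_c$. For $x\in\Sigma_c$, the maps $a\mapsto a_x\bmod t$ and $\chi_c\varphi$ both equal the residue map of $\Lambda_c$. Hence, for $k\notin J$, the reduction of $y_{x,k}$ is a nonzero multiple of $\chi_c$, which corresponds to $\bigotimes_{i\in S_k}\mu_{c,i}$. This vector is therefore $G_x$-invariant. The types of the classes $S_k$, $k\notin J$, exhaust $\Xi_0$. So every $\mu_{c,i}$ is $G_x$-invariant, and so is every $e_{c,i}$.

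Choose an equivariant $\KK$-linear section $s$ of $\varphi$. For $x\in\Sigma_c$ and $b\in\mm_c$ put $s_x(b)=s(b)_x$, which lies in $t\cO$. Then (c) holds with $\Theta_0$ in place of $\Theta$. Finally, for $x\in\Sigma_c$, contract the leaves of $D_0$ in $h_x$ with the functionals $e_{c,i}$. On $\cB_c$ this turns $\Theta_0$ into $\Theta$. Each class contains at most one leaf of $H$, so the new $h_x$ is a product over the leaves of $H$, and (a) and (b) hold.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{stable} for $Z=CV$]
For $x\in\Sigma_c$ put $u_x=\Exp(s_xz_c)\in\bE_D[[t]]$. Applying Proposition \ref{smooth}(c) term by term gives
\[
\sum_xh_x\ot u_x\equiv\sum_c\Theta(\Exp z_c)=p.
\]
By Lemma \ref{exp} and Proposition \ref{smooth}, the group $G$ permutes the terms up to scalars, and $u_x$ is $G_x$-invariant. Average over $G$ and absorb the scalars in $h_x$. We obtain
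\[
p\equiv\sum_{x}\sum_{g\in G}g(h_x\ot u_x),
\]
where $x$ now runs over representatives of the orbits in $\bigcup\Sigma_c$.

Let $P\ge0$ bound the orders of the poles of the $h_x$. Truncate the factors of $h_x$ at a high order, and truncate $u_x$ modulo $t^{2P+2}$. The congruence persists, and only finitely many coefficients are left. Fix representatives for them, which we take $G_x$-invariant for the factors of $h_x$. Substitute $t=\rho^j$. There is an integer $b$ such that, for all large $j$:
\begin{itemize}
\item the sum above is within $\rho^{j-b}$ of $p$;
\item $\|h_x\|\le\rho^{-jP-b}$ and $\|u_x-\mu_c\|\le\rho^{j-b}$;
\item $\|u_x-(u_x)_S\ot(u_x)_{D\setminus S}\|\le\rho^{j(2P+2)-2b}$ for all $S$, by Lemma \ref{exp} and (F2).
\end{itemize}
By Lemma \ref{round}, $u_x$ is within $O(\rho^{j(P+1)-b})$ of a product $u_x'$ of $G_x$-semi-invariant vectors. As $u_x'$ is close to $\mu_c$, the invariant functionals $e_{c,i}$ do not vanish on its factors. So these factors are invariant. Therefore $\sum_x\sum_gg(h_x\ot u_x')$ lies in $CV$, and it is within $O(\rho^{j-2b})$ of $p$. Since $j$ is arbitrary, $\dist(p,CV)$ is negligible.
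\end{proof}

\begin{proof}[Proof of Theorem \ref{stable} for $Z=M$]
For the colouring of Lemma \ref{colouring} we have $p=\sum_x\tau_x$ in $\bE_{[n]}$. Here the decomposition is equivariant, and each term is a nonnegative weight times a product of probability vectors. Discard the terms of negligible weight, and let $q_{x,k}\in\bE_{S_k}$ be the factor of $\tau_x$ on $S_k$.

Start with $I=[L]$. As long as two terms differ at some, but fewer than $\kappa$, indices of $I$, delete those indices. Each step reduces the number of distinct tuples $(q_{x,k})_{k\in I}$, so at most $(\kappa-1)^2<L$ indices are deleted. At the end, any two terms agree on all of $I$ or differ in at least $\kappa$ places.

Fix $k\in I$ and a term $x$. To each term $x'$ that does not agree with $x$ on $I$, assign its own index $l\in I\setminus\{k\}$ at which they differ. Contract $S_l$ with a functional that is $1$ on $q_{x,l}$ and $0$ on $q_{x',l}$. By positivity the result is nonzero. It has rank one across $S_k$, with factor $q_{x,k}$.

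In \eqref{mult}, this contraction replaces some of the arguments by constants, with product $b$, say. At least one argument other than $b_k$ is left. So the line spanned by $q_{x,k}$ is the subspace of $\cB^*$ orthogonal to the annihilator of $b$. This annihilator is therefore a maximal ideal, and $q_{x,k}$ is proportional to some $\chi_{c(x)}$. The map $x\mapsto c(x)$ is equivariant.

The span of the $q_{x,k}$ contains $F_{S_k}=\cB^*$, so $\cB$ is reduced and $p=\sum_c\Theta(1_c)\ot\mu_c$. The $\chi_c$ are independent, so
\[
\sum_{c(x)=c}\tau_x=\Theta(1_c)\ot\mu_c=|\Theta(1_c)|\ot|\mu_c|,
\]
where the second equality follows by taking absolute values entrywise. Summing over the patterns on $D$ gives $|\Theta(1_c)|=\sum_{c(x)=c}\tau_x^H$, where $\tau_x^H$ is the marginal of $\tau_x$ on $H$. This marginal is a product over the leaves of $H$. Hence
\[
p=\sum_x\tau_x^H\ot\bigotimes_{i\in D}|\mu_{c(x),i}|.
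\]
This is a nonnegative equivariant decomposition whose mass differs negligibly from $1$. So $\dist(p,M)$ is negligible.
\end{proof}

\section{The main result}

In this section $p$ is a $G$-invariant probability distribution on $\Omega_{[n]}$.

\begin{defn}
Let $\pi$ be a colouring with classes $S_1,\dots,S_K$, and let $\omega^1,\dots,\omega^m$ be patterns. Their \emph{table} is the tensor $\mathbf t\in(\CC^{G\times[m]})^{\ot K}$ with entries
\[
\mathbf t\bigl((g_1,j_1),\dots,(g_K,j_K)\bigr)=p\bigl(g_1\omega^{j_1}|_{S_1},\dots,g_K\omega^{j_K}|_{S_K}\bigr).
\]
The table \emph{passes with tolerance} $\eta$ if there is a tensor $Q$ in the claw variety of this format with $|Q-\mathbf t|\le\eta\mathbf t$ entrywise. It passes \emph{stochastically} if $Q$ can be chosen with a nonnegative equivariant decomposition.
\end{defn}

The table is the image of $p$ under a tensor product of nonnegative equivariant maps. So it passes with tolerance $0$ if $p\in CV(\pi)$, and it does so stochastically if $p\in M(\pi)$.

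\begin{prop}\label{sample}
There is $c=c(\kappa,K)$ with the following property. Let $0<\eps\le1/2$, and draw $m\ge c\,\eps^{-4\kappa-6}$ patterns independently from $p$. If their table passes with tolerance $\eps/160$ with probability greater than $1/2$, then $\dist(p,CV(\pi))\le60K\eps$. The same holds for passing stochastically and $M(\pi)$.
\end{prop}

\begin{proof}
Let $p_k$ be the marginal of $p$ on $S_k$. We ignore patterns of marginal probability zero. Fix $k$ for the first two steps, write patterns as $(a,b)\in\Omega_{S_k}\times\Omega_{S_k^c}$, and put
\[
f_a(b)=\frac{p(a,b)}{p(a)\,p(b)}.
\]
For each $a$, the function $f_a$ has mean $1$ under the marginal law of $b$. Write $\omega^j=(a^j,b^j)$. If the table passes, the matrix $(f_{a^i}(b^j))$ is within relative error $\eps/160$ of a matrix of rank at most $\kappa$.

\emph{Step 1: $f$ is rarely large.} Put $m_1=\lceil10(\kappa+1)/\eps\rceil$ and $\lambda=30m_1^2$. Suppose that $f_a(b)>\lambda$ with $p$-probability at least $\eps$. By Markov's inequality, with probability at least $0.8$ the leading $m_1\times m_1$ submatrix has $\kappa+1$ diagonal entries greater than $\lambda$ and off-diagonal sum at most $10m_1^2$. The corresponding principal submatrix stays strictly diagonally dominant under the allowed error, so the table fails. Hence $p(f>\lambda)<\eps$.

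\emph{Step 2: the functions $f_a$ form few clusters.} Put $\hat f_a=\min(f_a,\lambda)$, and use the $L^1$ norm for the law of $b$. By Step 1, $\EE_a\|f_a-\hat f_a\|\le\eps$. Let $N$ be the least integer greater than $2(1+168/\eps)^{2\kappa}$. We claim that $N$ balls of radius $\eps$ contain $\hat f_a$ with probability at least $1-\eps$.

Suppose not. Then, choosing greedily, with probability at least $0.9$ we find $N$ rows among the first $\lceil10N/\eps\rceil$ samples whose functions $\hat f_a$ are pairwise more than $\eps$ apart. Use the next $\lceil40N^2\lambda^2/\eps^2\rceil$ samples as columns, and measure rows by their mean absolute value on these columns. By Chebyshev's inequality, with probability at least $0.9$ the truncated rows are pairwise at least $\eps/2$ apart, and then so are the rows themselves. By Markov's inequality, with probability at least $0.9$ half of the rows have norm at most $20$.

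If the table passed as well, we would get $N/2$ vectors of norm at most $21$, pairwise at least $\eps/4$ apart, in a complex space of dimension $\kappa$. Comparing volumes shows that this is impossible. So the table fails with probability at least $0.7$, a contradiction. This proves the claim.

The balls and their complement divide the patterns $a$ into at most $N+1$ cells. Let $\Pi_k$ redistribute the mass of each cell within it in proportion to $p_k$. It has norm one. Replace $f_a$ by the centre of its ball, or by $0$ in the last cell. This changes $p$ by at most $3\eps$ and gives a tensor fixed by $\Pi_k$. Hence $\|p-\Pi_kp\|\le6\eps$, and $\bar p=\Pi_1\cdots\Pi_Kp$ satisfies $\|p-\bar p\|\le6K\eps$.

\emph{Step 3: the table nearly determines $p$.} Reserve $K$ disjoint batches of $\lceil(N+1)/\eps\rceil$ samples. For $a\in\Omega_{S_k}$, let $j(a)$ be the first sample of batch $k$ whose restriction to $S_k$ lies in the cell of $a$. Define $\Phi_k:\CC^{G\times[m]}\to E_{S_k}$ by
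\[
(\Phi_kw)(a)=\frac{p_k(a)}{p_k(\omega^{j(a)}|_{S_k})}\,w(1,j(a)),
\]
and by $0$ if the cell is missed. The expected $p_k$-mass of the missed cells is at most $\eps$.

Consider densities with respect to $\bigotimes p_k$. On a product of cells none of which is missed, the density of $\bar p$ is the mean of the density of $p$. The density of $(\bigotimes\Phi_k)\mathbf t$ there is the value of the density of $p$ at a random point, drawn from $\bigotimes p_k$ conditioned on that product. Since $\bar p$ has marginals $p_k$, we get
\[
\EE\bigl\|({\textstyle\bigotimes}\Phi_k)\mathbf t-p\bigr\|\le2\|p-\bar p\|+K\eps\le13K\eps .
\]
Replacing each $\Phi_k$ by $g_k\Phi_kg_k^{-1}$ amounts to translating the cells and the samples in the $k$-th factor by $g_k$. Since $p$ is invariant, the translated cells also satisfy the conclusion of Step 2, and the same bound holds. By convexity it holds for the equivariant maps $\bar\Phi_k=|G|^{-1}\sum_gg\Phi_kg^{-1}$.

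Hence there is an outcome for which the table passes and $(\bigotimes\bar\Phi_k)\mathbf t$ is within $26K\eps$ of $p$. The maps $\bar\Phi_k$ are nonnegative, so $(\bigotimes\bar\Phi_k)Q$ is within $27K\eps$ of $p$, and it lies in $CV(\pi)$. In the stochastic case we normalize its mass, which at most doubles the distance.
\end{proof}

\noindent\textbf{Algorithm to choose the invariants.} Let $K$ be as in Theorem \ref{stable} and let $m$ be given. For each interior vertex $u$ of $T$, repeat the following $m$ times.
\begin{enumerate}
\item Colour the branches at $u$ independently and uniformly with $K$ colours.
\item Draw $m$ patterns independently from $p$.
\item Form their table, and take the equations of the claw variety on its entries.
\end{enumerate}

\begin{thm}\label{main}
For every equivariant model there are constants $C_0$ and $d_0$ with the following property. Let $T$ be a tree with any number of leaves and $v$ interior vertices, each adjacent to at most $\Delta$ interior vertices. Let $0<\eps\le1/2$, and run the algorithm on a $G$-invariant distribution $p$ with $m=\lceil(v^\Delta/\eps)^{C_0}\rceil$.
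\begin{itemize}
\item[(a)] The colourings and the patterns determine a list of $(v^\Delta/\eps)^{O(1)}$ invariants of $T$, of degree at most $d_0$, which vanish at $p$ if and only if all the tables pass with tolerance $0$.
\item[(b)] If $\dist(p,V_G(T))\ge\eps$, then with probability at least $0.99$ some table fails even with tolerance $1/m$. In particular, one of these invariants does not vanish at $p$.
\end{itemize}
The length of the list is $(n/\eps)^{O(1)}$ for trivalent trees and $(1/\eps)^{O(1)}$ for claw trees.
\end{thm}

\begin{proof}
(a) A tensor in $(\CC^{G\times[m]})^{\ot K}$ lies in the claw variety if and only if three conditions hold:
\begin{itemize}
\item it is $G$-invariant;
\item the image of each of its $K$ one-factor flattenings embeds equivariantly in $W$;
\item every $K$-tuple of equivariant maps to $W$ sends it to the claw variety in $W^{\ot K}$.
\end{itemize}
They are clearly necessary. They are sufficient because the embeddings in the second condition extend to the whole factors and have equivariant left inverses. The second condition is given by minors of size at most $\kappa+1$ of the thin flattenings of \cite{CF}. The third is given by pulling back the equations of one fixed variety. So the degrees are bounded by some $d_0$, and a basis of the span of these equations has at most $((|G|m)^K+1)^{d_0}$ elements. Substituting the entries of each of the $vm$ tables gives invariants of $T$, because $CV_G(T)\subset CV(\pi_u)$.

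(b) Rescaling shows that $\dist(p,CV_G(T))\ge\eps/4$. By Proposition \ref{glue}, there is a vertex $u$ with
\[
\dist(p,CV(\pi_u))\ge\eps_1:=\tfrac14\,\eps\,v^{-\Delta\log_2(2\kappa+2)}.
\]
Apply Theorem \ref{stable} with the branches at $u$ as leaves. A random colouring $\pi$ of the branches has $\EE\dist(p,CV(\pi))\ge2\eps_2$, where $2\eps_2=(\eps_1/C)^{1/\alpha}$. These distances are at most $2$, so $\dist(p,CV(\pi))>\eps_2$ with probability at least $\eps_2/2$.

Since $v^\Delta/\eps\ge2$, the number $1/\eps_2$ is bounded by a fixed power of $v^\Delta/\eps$. If $C_0$ is large, Proposition \ref{sample} applies with $\eps_2/(60K)$ in place of $\eps$, and its tolerance is at least $1/m$. Each repetition at $u$ then fails with probability at least $\eps_2/4$. We may also assume $m\eps_2\ge20$, so that some repetition fails with probability at least $1-e^{-5}>0.99$.
\end{proof}

Using the stochastic halves of Theorem \ref{stable} and Proposition \ref{sample} in the same proof gives the following.

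\begin{cor}
Let $T$ be a claw tree and $m=\lceil\eps^{-C_0}\rceil$. If $p\in M$, then all the tables pass stochastically with tolerance $0$. If $\dist(p,M)\ge\eps$, then with probability at least $0.99$ some table does not pass stochastically with tolerance $1/m$.

In particular, mixtures of $\kappa$ product distributions can be distinguished from distributions that are $\eps$-far from all of them using $(1/\eps)^{O_\kappa(1)}$ samples and pattern probabilities. This bound does not depend on the number of variables or on the sizes of their alphabets.
\end{cor}

\begin{rem}
The invariance of $p$ can be checked in the same way. Let $p$ be any distribution and $p^G$ its average over $G$. Then $\|p-p^G\|$ is at most twice the probability that a pattern $\omega$ drawn from $p$ has $p(\omega)\ne p^G(\omega)$. So the linear invariants $p(\omega)-p(g\omega)$, at $O(1/\eps)$ sampled patterns, detect that $\|p-p^G\|\ge\eps$. Theorem \ref{main} can then be applied to $p^G$, whose samples and probabilities are obtained directly from those of $p$.
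\end{rem}

\section{Explicit equations for usual models}

If $T$ is trivalent, there is no need to merge branches. We may use $\pi_u$ itself in the algorithm, with $K=3$. Then only Propositions \ref{glue} and \ref{sample} are involved, and all constants are explicit. For $\kappa=4$, seven tables at each vertex, each built from $O((n^{10}/\eps)^{22})$ patterns, give the conclusion of Theorem \ref{main}. We have not tried to optimize these exponents.

The invariants are then of two kinds, apart from the linear ones. The first are minors of thin flattenings. For the general Markov model, a typical one is
\[
\det\bigl(p(\omega^i|_A,\omega^j|_B)\bigr)_{1\le i,j\le5},
\]
where $A|B$ is an edge split and $\omega^1,\dots,\omega^5$ are sampled patterns. The second are the equations of the tripod, pulled back to the table. The known descriptions of the tripod give the following degrees.

\begin{center}
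\begin{tabular}{l|c|l}
model & $d_0$ & equations of the tripod\\ \hline
Jukes--Cantor & 3 & \cite{SS}\\
Kimura 2- and 3-parameter & 4 & \cite{SS}\\
strand symmetric & 4 & \cite{LS}\\
general Markov & 9 & \cite{BO,FG}
\end{tabular}
\end{center}

For each of these models, polynomially many invariants of the stated degree detect every distribution that is $\eps$-far from the variety of a trivalent tree.

\end{document}
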